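\documentclass[oneside]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand{\car}{\curvearrowright}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\title{Measure-hyperfiniteness for group actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every acylindrical action of a countable group on a separable hyperbolic space induces a measure-hyperfinite equivalence relation on the Gromov boundary. The same holds for every convergence action, and as a consequence a convergence group is exact whenever its point stabilizers are. For arbitrary actions on hyperbolic spaces, we show that a Bernoulli shift of a non-amenable group never Borel reduces to the boundary action. The case of trees answers a question of Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas. These results follow from one theorem: boundary actions are weakly compact with respect to every quasi-invariant measure.
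\end{abstract}

\maketitle

\section{Introduction}

Boundaries of hyperbolic spaces are a basic source of amenable actions of non-amenable groups, and their orbit equivalence relations have received much attention. One would like to know when such a relation is measure-hyperfinite, and when it is Borel hyperfinite. Whether these two properties differ at all is a well-known open problem. For boundary actions, both have so far been established one class of spaces at a time.

We recall the main steps. Adams \cite{Ada94} proved that hyperbolic groups act amenably on their boundaries. Kaimanovich \cite{Kai04} treated isometry groups of proper hyperbolic spaces under growth assumptions, and showed that amenability can fail without them. Relatively hyperbolic groups were handled by Ozawa \cite{Oza06}, and mapping class groups by Kida \cite{Kid08} and Hamenst\"adt \cite{Ham09}. Borel hyperfiniteness is known for free groups \cite{DJK94}, hyperbolic groups \cite{HSS20, MS20, NV25}, arc and curve graphs \cite{PS21}, and relatively hyperbolic groups \cite{Kar22}. Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite{KEOSS24} proved it for all acylindrical actions on trees, and Oyakawa \cite{Oya24} proved it for one suitably chosen action of each acylindrically hyperbolic group. Karpinski, Osajda and Oyakawa \cite{KOO26} added a class of small cancellation groups, and recorded the question of what happens for \emph{all} acylindrical actions on hyperbolic Cayley graphs. See \cite{KM26, Oya26} for further recent cases.

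Our first theorem settles the measure-theoretic form of that question. Throughout, hyperbolic spaces are geodesic and separable, and actions on them are isometric.

\begin{mthm}\label{mthm:A}
Let $G \car X$ be an acylindrical action of a countable group on a hyperbolic space. Then $E_G^{\partial X}$ is measure-hyperfinite, and $G \car \partial X$ is amenable with respect to every quasi-invariant probability measure.
\end{mthm}

The space may fail to be proper, the action may fail to be cobounded, and the group may fail to be finitely generated or exact. In fact we show that for an arbitrary action, $E_G^{\partial X}$ is measure-hyperfinite if and only if the relation induced on distinct triples of boundary points is (Theorem~\ref{triples}). For acylindrical actions the latter relation is smooth. We do not prove Borel hyperfiniteness. By Theorem~\ref{mthm:A}, an acylindrical action for which it failed would separate measure-hyperfiniteness from Borel hyperfiniteness.

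The argument also applies to convergence actions, with no assumption of geometric finiteness.

\begin{mthm}\label{mthm:B}
Let $G \car Z$ be a convergence action of a countable group on a non-empty compact metrizable space. Then $E_G^Z$ is measure-hyperfinite, and the action is amenable with respect to every non-atomic quasi-invariant probability measure. It is topologically amenable if and only if all point stabilizers are amenable.
\end{mthm}

So for discrete groups of isometries of proper hyperbolic spaces, non-amenable stabilizers are the only obstruction to boundary amenability. We also obtain an extension of the main theorem of \cite{Oza06} from relatively hyperbolic groups to all convergence groups.

\begin{cor}\label{exact}
In the setting of Theorem~\ref{mthm:B}, the group $G$ is exact if and only if all point stabilizers are exact. If all point stabilizers are amenable, then $G$ is bi-exact.
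\end{cor}

Without any hypothesis on the action, $E_G^{\partial X}$ need not be measure-hyperfinite, even when $X$ is a rooted tree \cite[Section 5]{KEOSS24}. On the other hand, Hjorth \cite{Hjo05} showed that the Bernoulli shift of $F_2$ does not Borel reduce to the boundary action of a rooted tree. This was extended by Kechris \cite{Kec05} and by Epstein and Tsankov \cite{ET10}. The paper \cite{KEOSS24} ends by asking whether Hjorth's theorem holds for all actions on countable trees. It holds for all actions on hyperbolic spaces.

\begin{mthm}\label{mthm:C}
Let $G \car X$ be any action of a countable group on a hyperbolic space, and let $\Gamma$ be a countable non-amenable group. Then the free part of the Bernoulli shift $\Gamma \car 2^\Gamma$ does not Borel reduce to $E_G^{\partial X}$. In particular, $E_G^{\partial X}$ is not a universal countable Borel equivalence relation.
\end{mthm}

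All three theorems come from the next one. Weak compactness (Definition~\ref{def:wc}) is a nonsingular version of the notion of Ozawa and Popa \cite{OP10}.

\begin{mthm}\label{mthm:D}
The boundary action of a countable group acting on a hyperbolic space is weakly compact with respect to every quasi-invariant probability measure. So is every convergence action of a countable group on a perfect compact metrizable space.
\end{mthm}

The usual proofs of boundary amenability average along geodesics towards a boundary point, and need some bound on the number of such geodesics. We have no such bound. Instead we run a reversible random walk along the orbits in the boundary. At some time during the first $n$ steps, the boundary is magnified the most around the current point. A rough position at that time, together with the steps taken, determines the rough position at all other times. It follows that the steps carry only $o(n)$ information about the starting point. A spectral radius argument, in the spirit of Kesten \cite{Kes59} and Avez \cite{Ave76}, turns this into weak compactness.

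\section{Preliminaries}

\subsection{Equivalence relations}
Given a Borel action of a countable group $G$ on a standard Borel space $Z$, we write $E_G^Z$ for its orbit equivalence relation. We write $Z^{(k)}$ for the space of $k$-tuples of distinct points of $Z$, with the diagonal action. The norm $\|\cdot\|$ on measures is the total variation norm.

A countable Borel equivalence relation $E$ on $Z$ is \textbf{smooth} if it has a Borel transversal. It is \textbf{Borel hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. Smooth relations are Borel hyperfinite, and so are subrelations and finite products of Borel hyperfinite relations. For a probability measure $\mu$ on $Z$, we call $E$ \textbf{$\mu$-hyperfinite} if it is Borel hyperfinite on a $\mu$-conull Borel set, and \textbf{measure-hyperfinite} if this holds for every $\mu$. We use the following form of the Connes--Feldman--Weiss theorem \cite{CFW81}; see \cite[Proposition 4.1]{KEOSS24} and \cite[2.13]{JKL02}.

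\begin{prop}\label{CFW}
Suppose there are Borel assignments $\xi \mapsto p_{i,j}^\xi \in \Prob(G\xi)$ such that
\[
\lim_i \limsup_j \|p_{i,j}^\xi - p_{i,j}^{g\xi}\| = 0
\]
for all $g \in G$ and $\mu$-a.e.\ $\xi$. Then $E_G^Z$ is $\mu$-hyperfinite.
\end{prop}

\subsection{Nonsingular actions}
Every probability measure on $Z$ is absolutely continuous with respect to a quasi-invariant one, namely a weighted sum of its translates. Let $\mu$ be a quasi-invariant probability measure. Fix Borel functions $D_g : Z \to (0,\infty)$ with $\mu(gA) = \int_A D_g \, d\mu$ for all Borel $A$. Then $D_{gh}(\xi) = D_g(h\xi) D_h(\xi)$ a.e. The \textbf{Koopman representation} $\kappa$ on the real Hilbert space $L^2(\mu)$ is given by
\[
(\kappa(g)^{-1} f)(\xi) = D_g(\xi)^{1/2} f(g\xi).
\]
It satisfies $g_*(f^2 \mu) = (\kappa(g) f)^2 \mu$.

The action is \textbf{amenable} with respect to $\mu$ if there are Borel maps $p_i : Z \to \Prob(G)$ with $\|g p_i^\xi - p_i^{g\xi}\| \to 0$ for all $g$ and a.e.\ $\xi$. A continuous action on a compact space is \textbf{topologically amenable} if the $p_i$ can be taken continuous, with the convergence uniform in $\xi$. A countable group is \textbf{exact} if it has a topologically amenable action on a non-empty compact metrizable space. We need two standard facts.
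\begin{enumerate}
\item[(F1)] The action is amenable with respect to $\mu$ if and only if $E_G^Z$ is $\mu$-hyperfinite and almost every stabilizer is amenable \cite{AEG94, CFW81}.
\item[(F2)] A continuous action on a compact metrizable space is topologically amenable if and only if it is amenable with respect to every quasi-invariant probability measure \cite[Theorem 3.3.7]{AR00}.
\end{enumerate}

For a partition $\cP$ of $Z$, we denote by $\cP(\xi)$ the cell containing $\xi$.

\begin{defn}\label{def:wc}
The action $G \car (Z,\mu)$ is \textbf{weakly compact} if for every finite Borel partition $\cP$ of $Z$, there is a sequence of Borel maps $\xi \mapsto m_i^\xi \in \Prob(Z)$ such that for a.e.\ $\xi$:
\begin{enumerate}
\item $m_i^\xi \ll \mu$ and $m_i^\xi(\cP(\xi)) = 1$ for all $i$;
\item $\|g_* m_i^\xi - m_i^{g\xi}\| \to 0$ for all $g \in G$.
\end{enumerate}
\end{defn}

\subsection{Hyperbolic spaces}
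We refer to \cite{Vai05} for boundaries of spaces which are not proper. Let $(X,d)$ be a separable geodesic $\delta$-hyperbolic space with base point $o$. We write $a \approx b$ when $|a-b|$ is bounded by a constant depending only on $\delta$. The Gromov product
\[
(y|y')_x = \tfrac12 \big( d(x,y) + d(x,y') - d(y,y') \big)
\]
extends, invariantly under isometries, to $y, y' \in X \cup \partial X$. Up to an error depending only on $\delta$, the extension can be computed along any representing sequences and satisfies $(y|y'')_x \ge \min\{(y|y')_x, (y'|y'')_x\}$. The boundary $\partial X$ is a Polish space on which isometries act by homeomorphisms. It has a compatible \textbf{visual metric} $\rho$, for which $\rho(\xi,\zeta)$ is within a constant factor of $e^{-\alpha (\xi|\zeta)_o}$ for some $\alpha > 0$.

For $x \in X$ and $\xi \in X \cup \partial X$, put $b_\xi(x) = d(o,x) - 2(x|\xi)_o$. If $\xi \in X$, this is $d(x,\xi) - d(o,\xi)$. For every isometry $k$ and all distinct $\xi, \zeta \in \partial X$, we have
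\begin{align}
b_{k\xi}(kx) &\approx b_\xi(x) - b_\xi(k^{-1}o), \label{eq:cocycle} \\
(\xi|\zeta)_x &\approx (\xi|\zeta)_o + \tfrac12 \big( b_\xi(x) + b_\zeta(x) \big), \label{eq:base}
\end{align}
because both are exact identities when $\xi, \zeta \in X$.

An action $G \car X$ is \textbf{acylindrical} if for every $r$ there are $R$ and $N$ such that, whenever $d(x,y) \ge R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $r$. It is \textbf{non-uniformly acylindrical} if the same holds with ``finitely many'' in place of ``at most $N$''.

\subsection{Convergence actions}
An action of $G$ by homeomorphisms on a compact metric space $(Z,\rho)$ is a \textbf{convergence action} if every sequence of distinct elements of $G$ has a subsequence $(g_n)$ for which there are $a, b \in Z$ with $g_n \to b$ locally uniformly on $Z \setminus \{a\}$. In this case the action on $Z^{(3)}$ is properly discontinuous \cite{Bow99}.

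\section{Predictable actions}

We isolate the only geometric property needed for weak compactness.

\begin{defn}\label{def:pred}
Let $G \car Z$ be a Borel action of a countable group on a Polish space with a compatible metric $\rho$. The action is \textbf{predictable} if for every $\ve > 0$, there are a countable Borel partition $\cQ$ of $Z$ and a function $z : G \times \cQ \to Z$ with the following property. For every $\xi \in Z$ and every non-empty finite $F \subseteq G$, there is $k \in F$ such that
\[
\rho\big( g\xi, \; z(gk^{-1}, \cQ(k\xi)) \big) < \ve \qquad \text{for all } g \in F.
\]
\end{defn}

Isometric actions are predictable, and any $k \in F$ will do. For boundary actions we have to choose the element which expands the most near $\xi$.

\begin{lem}\label{predHyp}
For every action of a countable group on a hyperbolic space $X$, the action on $\partial X$ is predictable.
\end{lem}

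\begin{proof}
Let $c$ bound the errors in \eqref{eq:cocycle} and \eqref{eq:base}. For $h \in G$, let
\[
A_h = \{ \zeta \in \partial X : b_\zeta(h^{-1}o) \ge -c \}.
\]
For distinct $\zeta, \zeta' \in A_h$, \eqref{eq:base} gives $(h\zeta|h\zeta')_o = (\zeta|\zeta')_{h^{-1}o} \ge (\zeta|\zeta')_o - 2c$. So $h$ is $L$-Lipschitz on $A_h$, for a constant $L$ independent of $h$. Let $\cQ$ be a countable Borel partition into sets of diameter less than $\ve/L$. Let $z(h,Q)$ be a point of $h(Q \cap A_h)$ if this set is non-empty, and any point otherwise.

Given $\xi$ and $F$, choose $k \in F$ minimizing $b_\xi(k^{-1}o)$. Let $g \in F$ and $h = gk^{-1}$. By \eqref{eq:cocycle},
\[
b_{k\xi}(h^{-1}o) = b_{k\xi}(kg^{-1}o) \ge b_\xi(g^{-1}o) - b_\xi(k^{-1}o) - c \ge -c,
\]
so $k\xi \in A_h$. Thus $g\xi$ and $z(h, \cQ(k\xi))$ both lie in $h(\cQ(k\xi) \cap A_h)$, which has diameter less than $\ve$.
\end{proof}

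\begin{lem}\label{predConv}
Every convergence action of a countable group on a perfect compact metric space is predictable.
\end{lem}

\begin{proof}
Write $B(\xi)$ for the open ball of radius $\ve/2$ around $\xi$. As $Z$ is compact and perfect, there is $r \in (0, \ve/2)$ with $\diam B(\xi) \ge r$ for all $\xi$. By the convergence property, there is a finite set $\Phi \subseteq G$ such that every $h \notin \Phi$ admits a point $a_h \in Z$ with
\[
\diam h^{-1}(Z \setminus B(a_h)) < r.
\]
Choose a finite Borel partition $\cQ$ such that $\diam hQ < \ve$ for all $h \in \Phi$ and $Q \in \cQ$. Let $z(h,Q)$ be a point of $hQ$ if $h \in \Phi$, and let $z(h,Q) = a_h$ otherwise.

Given $\xi$ and $F$, put $U_g = g^{-1}B(g\xi)$, and choose $k \in F$ such that $U_k$ is minimal under inclusion among the sets $U_g$ with $g \in F$. Let $g \in F$ and $h = gk^{-1}$. The required inequality is clear if $h \in \Phi$. Suppose that $h \notin \Phi$ and $\rho(g\xi, a_h) \ge \ve$. Then $B(g\xi)$ is disjoint from $B(a_h)$, so $kU_g = h^{-1}B(g\xi)$ has diameter less than $r$. Since it contains $k\xi$, it is a proper subset of $B(k\xi) = kU_k$. This contradicts the choice of $k$.
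\end{proof}

\section{Weakly compact boundary actions}

In this section we fix a predictable action $G \car Z$, a quasi-invariant probability measure $\mu$, a finite Borel partition $\cP$ of $Z$, and a finite symmetric set $S \subseteq G$ containing $1$.

We use the Metropolis chain of $\mu$. Put
\[
p(\xi,s) = \frac{\min\{1, D_s(\xi)\}}{|S|} \quad (s \in S \setminus \{1\}),
\qquad
p(\xi,1) = 1 - \sum_{s \ne 1} p(\xi,s).
\]
These numbers are positive, and for a.e.\ $\xi$ they satisfy
\begin{equation}\label{eq:balance}
p(\xi,s) = D_s(\xi) \, p(s\xi, s^{-1}).
\end{equation}
Choose $\xi_0$ with law $\mu$. For $t \ge 1$, choose $s_t$ with law $p(\xi_{t-1}, \cdot)$ and put $\xi_t = s_t \xi_{t-1}$. Write $g_t = s_t \cdots s_1$ and $g_0 = 1$, so that $\xi_t = g_t \xi_0$. By \eqref{eq:balance} and a change of variables, the chain is \textbf{reversible}: $(\xi_0, s_1, \dots, s_n)$ has the same law as $(\xi_n, s_n^{-1}, \dots, s_1^{-1})$. In particular every $\xi_t$ has law $\mu$.

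The first lemma uses the forward and backward martingales of Lyons and Zheng \cite{LZ88}.

\begin{lem}\label{drift}
We have $\EE \log D_{g_n}(\xi_0) = 0$ and $\EE \max_{0 \le j \le n} |\log D_{g_j}(\xi_0)| = O(\sqrt n)$.
\end{lem}

\begin{proof}
Put $\ell_t = \log D_{s_t}(\xi_{t-1})$, so that $\log D_{g_j}(\xi_0) = \ell_1 + \dots + \ell_j$. The $\ell_t$ are identically distributed. They are square integrable, since $\min\{1,x\} (\log x)^2 = O(1+x)$ on $(0,\infty)$ and $\int D_s \, d\mu = 1$. Reversing time replaces $\ell_t$ by $-\ell_{n+1-t}$, which gives the first claim.

Let $\beta(\xi) = \sum_s p(\xi,s) \log D_s(\xi)$, so that $\beta \in L^2(\mu)$. For $0 \le j \le n$, put
\[
N_j = \sum_{t=1}^j \big( \ell_t - \beta(\xi_{t-1}) \big),
\qquad
N_j' = \sum_{t=n-j+1}^n \big( -\ell_t - \beta(\xi_t) \big).
\]
Then $(N_j)$ is a martingale, and $(N'_j)$ has the same law by reversibility. By Doob's inequality, $\max_j |N_j|$ and $\max_j |N'_j|$ have expectation $O(\sqrt n)$. So does $\max_j |\beta(\xi_j)| \le (\sum_j \beta(\xi_j)^2)^{1/2}$. The second claim now follows from
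\[
2(\ell_1 + \dots + \ell_j) = N_j - N'_n + N'_{n-j} + \beta(\xi_0) - \beta(\xi_j). \qedhere
\]
\end{proof}

We record each step together with the cells it joins. Let $\cA = \cP \times S \times \cP$. For $e = (P,s,P') \in \cA$, put
\[
\bar e = (P', s^{-1}, P), \qquad p(\xi,e) = 1_P(\xi) \, p(\xi,s) \, 1_{P'}(s\xi).
\]
Then $p(\xi,\cdot)$ is a probability measure on $\cA$, and $p(\xi,e) = D_s(\xi) p(s\xi, \bar e)$ a.e. Let $e_t = (\cP(\xi_{t-1}), s_t, \cP(\xi_t))$ and $W = (e_1, \dots, e_n)$. For $w \in \cA^n$, let $q(w|\xi)$ be the probability that $W = w$ given $\xi_0 = \xi$, and let $q(w) = \int q(w|\xi) \, d\mu(\xi)$. The mutual information of $\xi_0$ and $W$ is
\[
I_n = \EE \log \frac{q(W|\xi_0)}{q(W)}.
\]

\begin{prop}\label{info}
We have $I_n = o(n)$.
\end{prop}

\begin{proof}
Fix $\eta \in (0,1)$ and put $\Lambda = \log(|\cA|/\eta)$. By Lusin's theorem, there is a non-empty compact set $K \subseteq Z$ with $\mu(Z \setminus K) < \eta/\Lambda$ on which every $p(\cdot,e)$ is continuous. Choose $\ve > 0$ such that
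\[
|p(\xi,e) - p(\xi',e)| \le \eta/|\cA|
\]
for all $e \in \cA$ and all $\xi, \xi' \in K$ with $\rho(\xi,\xi') < 2\ve$. Let $\cQ$ and $z$ be as in Definition~\ref{def:pred}. After shrinking $K$ to a Borel set with the same bound on $\mu(Z \setminus K)$, we can assume that $K$ is covered by a non-empty finite family $\cQ_0 \subseteq \cQ$.

For $x \in Z$, choose $x' \in K$ with $\rho(x,x') < \ve$ if there is such a point, and let $x' = x$ otherwise. Define a probability measure on $\cA$ by
\[
\hat p(x,e) = \frac{p(x',e) + \eta/|\cA|}{1+\eta}.
\]
Then for all $\xi, x \in Z$ and $e \in \cA$,
\begin{equation}\label{eq:guess}
p(\xi,e) \le
\begin{cases}
(1+\eta) \, \hat p(x,e) & \text{if $\xi \in K$ and $\rho(\xi,x) < \ve$,} \\
(1+\eta) \exp(\Lambda) \, \hat p(x,e) & \text{in every case.}
\end{cases}
\end{equation}

Let $0 \le j \le n$ and $Q \in \cQ_0$. A word $w = (e_1, \dots, e_n) \in \cA^n$ determines group elements $g_0, \dots, g_n$ as above, and hence points $x_t = z(g_t g_j^{-1}, Q)$. Put
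\[
r_{j,Q}(w) = \prod_{t=1}^j \hat p(x_t, \bar e_t) \prod_{t=j+1}^n \hat p(x_{t-1}, e_t).
\]
For $t \le j$, the point $x_t$ depends only on $e_{t+1}, \dots, e_j$. For $t > j$, the point $x_{t-1}$ depends only on $e_{j+1}, \dots, e_{t-1}$. Summing over $e_1, \dots, e_j$ and then over $e_n, \dots, e_{j+1}$, in that order, we see that $r_{j,Q}$ is a probability measure on $\cA^n$. Let $r$ be the average of these $(n+1)|\cQ_0|$ measures.

Now consider a sample path of the chain, and let $F = \{g_t : 0 \le t \le n, \ \xi_t \in K\}$. If $F$ is non-empty, apply predictability to $\xi_0$ and $F$. This gives $j$ with $\xi_j \in K$ such that, for $Q = \cQ(\xi_j) \in \cQ_0$, we have $\rho(\xi_t, x_t) < \ve$ whenever $\xi_t \in K$. If $F$ is empty, take $j = 0$ and any $Q \in \cQ_0$. Reversing the first $j$ steps, we have almost surely
\[
q(W|\xi_0) = \prod_{t=1}^n p(\xi_{t-1}, e_t)
= D_{g_j}(\xi_0) \prod_{t=1}^j p(\xi_t, \bar e_t) \prod_{t=j+1}^n p(\xi_{t-1}, e_t).
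\]
Let $B$ be the number of $t \in \{0, \dots, n\}$ with $\xi_t \notin K$. Each such time occurs in at most one factor of the last two products. So \eqref{eq:guess} gives
\[
q(W|\xi_0) \le \Big( \max_{0 \le t \le n} D_{g_t}(\xi_0) \Big) (1+\eta)^n \exp(\Lambda B) \, (n+1) |\cQ_0| \, r(W).
\]
This inequality no longer involves the choice of $j$ and $Q$. By Jensen's inequality, $\EE \log r(W) \le \EE \log q(W)$. Also $\Lambda \, \EE B \le (n+1)\eta$. Hence by Lemma~\ref{drift},
\[
0 \le I_n \le \EE \log \frac{q(W|\xi_0)}{r(W)} \le O(\sqrt n) + (2n+1)\eta + \log\big( (n+1)|\cQ_0| \big).
\]
So $\limsup I_n/n \le 2\eta$, and $\eta$ was arbitrary.
\end{proof}

We view $u \in L^2(\mu \otimes \mu)$ as the map $\xi \mapsto u(\xi) = u(\xi,\cdot) \in L^2(\mu)$. Define
\[
(Mu)(\xi) = \sum_{s \in S} p(\xi,s) \, \kappa(s)^{-1} u(s\xi).
\]
Then $\langle Mu, v \rangle = \EE \langle u(\xi_1), \kappa(s_1) v(\xi_0) \rangle$. So $M$ is a contraction, it is self-adjoint by reversibility, and
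\[
\cE(u) := \langle u - Mu, u \rangle = \tfrac12 \, \EE \, \|\kappa(s_1) u(\xi_0) - u(\xi_1)\|_2^2.
\]
Let $\Pi$ be multiplication by the indicator function of $\bigcup_{P \in \cP} P \times P$. Let $U$ be the set of unit vectors $u \ge 0$ with $\Pi u = u$. For $u \in U$, the function $\bar u(\xi) = \|u(\xi)\|_2^2$ is a probability density on $Z$.

We want $u \in U$ with $\cE(u)$ small and $\bar u$ close to $1$. To control $\bar u$, we estimate the norm of $\Pi M \Pi$ after weighting it by an arbitrary potential.

\begin{lem}\label{tilt}
For every $\varphi \in L^\infty(\mu)$, we have
\[
\inf_{u \in U} \Big( \cE(u) + \int \varphi \, (1 - \bar u) \, d\mu \Big) \le 0.
\]
\end{lem}

\begin{proof}
Adding a constant to $\varphi$ changes nothing, so assume $\int \varphi \, d\mu = 0$. Let $\varphi$ act by multiplication in the first variable, and put
\[
T = e^{\varphi/2} \, \Pi M \Pi \, e^{\varphi/2}.
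\]
We claim that $\|T\| \ge 1$. A word $w \in \cA^n$ with $q(w) > 0$ determines group elements $g_0, \dots, g_n$ and the cells $P_0, \dots, P_n$ visited by the chain. Put
\[
Z_w = \{ \zeta : g_t \zeta \in P_t \text{ for } 0 \le t \le n \},
\qquad
\Xi(w) = \int_{Z_w} D_{g_n}^{1/2} \, d\mu.
\]
Expanding $T^n$ and using the cocycle identity for $D$, we get
\[
\langle T^n 1, 1 \rangle = \EE \big[ e^H \, \Xi(W) \big],
\qquad \text{where }
H = \sum_{t=1}^n \frac{\varphi(\xi_{t-1}) + \varphi(\xi_t)}{2}.
\]
Given $W = w$, the point $\xi_0$ has density $q(w|\cdot)/q(w)$, which vanishes outside $Z_w$. Therefore
\[
\Xi(w) \ge \EE \Big[ D_{g_n}(\xi_0)^{1/2} \, \frac{q(w)}{q(w|\xi_0)} \Bigm| W = w \Big].
\]
By Jensen's inequality and Lemma~\ref{drift}, $\EE \log \Xi(W) \ge -I_n$. Since $\EE H = 0$, another application of Jensen's inequality gives
\[
\|T\|^n \ge \langle T^n 1, 1 \rangle \ge e^{-I_n}.
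\]
The claim follows from Proposition~\ref{info}.

The operator $T$ is self-adjoint and preserves non-negative functions, so $\|T\|$ is the supremum of $\langle Tv, v \rangle$ over unit vectors $v \ge 0$. Given $\theta \in (0,1)$, choose $v \ge 0$ with $\langle Tv, v \rangle > (1-\theta) \|v\|_2^2$. We can assume that $\Pi v = v$, and rescale so that $u = e^{\varphi/2} v$ lies in $U$. Using $e^{-\varphi} \ge 1 - \varphi$, we obtain
\[
1 - \cE(u) = \langle Tv, v \rangle
> (1-\theta) \int e^{-\varphi} \bar u \, d\mu
\ge 1 - \int \varphi \bar u \, d\mu - \theta e^{\|\varphi\|_\infty}.
\]
Thus $\cE(u) + \int \varphi (1 - \bar u) \, d\mu < \theta e^{\|\varphi\|_\infty}$, and $\theta$ was arbitrary.
\end{proof}

Together with Lemmas~\ref{predHyp} and~\ref{predConv}, the next theorem gives Theorem~\ref{mthm:D}.

\begin{thm}\label{wc}
A predictable action is weakly compact with respect to every quasi-invariant probability measure.
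\end{thm}

\begin{proof}
Let $u, u' \in U$ and $\lambda \in [0,1]$. Then $v = (\lambda u^2 + (1-\lambda) u'^2)^{1/2}$ lies in $U$, and $\bar v = \lambda \bar u + (1-\lambda) \bar u'$. The triangle inequality in $\R^2$, applied pointwise, gives $\cE(v) \le \lambda \cE(u) + (1-\lambda) \cE(u')$. So the set
\[
C = \{ (t, 1 - \bar u) : u \in U, \ t \ge \cE(u) \} \subseteq \R \times L^1(\mu)
\]
is convex. Suppose that $(0,0)$ is not in its closure. By the Hahn--Banach theorem, there are $c \in \R$ and $\varphi \in L^\infty(\mu)$ with $ct + \int \varphi f \, d\mu \ge 1$ for all $(t,f) \in C$. Since $t \ge 0$ on $C$, we can increase $c$ and assume $c > 0$. This contradicts Lemma~\ref{tilt} for $\varphi/c$.

So there are $u_i \in U$ with $\cE(u_i) \to 0$ and $\bar u_i \to 1$ in $L^1(\mu)$. Recall that $p(\xi,s) > 0$. After passing to a subsequence, for a.e.\ $\xi$ and all $s \in S$ we have
\[
\bar u_i(\xi) \to 1 \qquad \text{and} \qquad \|\kappa(s) u_i(\xi) - u_i(s\xi)\|_2 \to 0.
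\]
Let $m_i^\xi = u_i(\xi)^2 \mu / \bar u_i(\xi)$. Where $\bar u_i(\xi) = 0$, use instead the normalized restriction of $\mu$ to $\cP(\xi)$. These measures satisfy condition (1) of Definition~\ref{def:wc}. Since $\|f^2 - f'^2\|_1 \le 2\|f - f'\|_2$ for unit vectors $f$ and $f'$, we get $\|s_* m_i^\xi - m_i^{s\xi}\| \to 0$ a.e.\ for all $s \in S$.

Finally, exhaust $G$ by an increasing sequence of finite symmetric sets $S_i$ containing $1$. By the above, for each $i$ there is a map $m_i$ satisfying (1) with
\[
\sum_{s \in S_i} \int \|s_* m_i^\xi - m_i^{s\xi}\| \, d\mu(\xi) < 2^{-i}.
\]
This sequence also satisfies (2).
\end{proof}

\section{Measure-hyperfinite boundary actions}

Weak compactness lets us complete a point to a tuple of distinct points in an almost equivariant way.

\begin{thm}\label{triples}
Let $G \car Z$ be a predictable action and let $k \ge 2$. Then $E_G^Z$ is measure-hyperfinite if and only if $E_G^{Z^{(k)}}$ is measure-hyperfinite.
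\end{thm}

\begin{proof}
Suppose that $E_G^Z$ is measure-hyperfinite. Given a probability measure on $Z^{(k)}$, choose a Borel set which is conull for all its marginals and on which $E_G^Z$ is Borel hyperfinite. On the $k$-th power of this set, $E_G^{Z^{(k)}}$ is contained in a finite product of Borel hyperfinite relations, so it is Borel hyperfinite.

For the converse, it is enough to show that $E_G^Z$ is $\mu$-hyperfinite when $\mu$ is quasi-invariant. The atoms of $\mu$ form a countable invariant set, on which the relation is smooth. So we can also assume that $\mu$ is non-atomic. Then $Z^{(k)}$ is conull for $\mu^{\otimes k}$. Choose an invariant conull Borel set $Y \subseteq Z^{(k)}$ such that $E_G^Y$ is an increasing union of Borel equivalence relations $E_j$ with finite classes. For $\tau \in Y$, let $q_j^\tau$ be the image of the uniform measure on $[\tau]_{E_j}$ under the first coordinate. For $\tau \in Z^k \setminus Y$, let $q_j^\tau$ be the point mass at the first coordinate of $\tau$. If $\tau \in Y$ and $g \in G$, then $q_j^{g\tau} = q_j^\tau$ for all large $j$.

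Let $(m_i)$ be given by Theorem~\ref{wc} for the trivial partition, and put
\[
p_{i,j}^\xi = \int_{Z^{k-1}} q_j^{(\xi,\zeta)} \, d(m_i^\xi)^{\otimes (k-1)}(\zeta) \in \Prob(G\xi).
\]
For $g \in G$, we have
\[
\|p_{i,j}^\xi - p_{i,j}^{g\xi}\|
\le (k-1) \|g_* m_i^\xi - m_i^{g\xi}\|
+ \int \|q_j^{(\xi,\zeta)} - q_j^{(g\xi,g\zeta)}\| \, d(m_i^\xi)^{\otimes (k-1)}(\zeta).
\]
By Fubini's theorem and $m_i^\xi \ll \mu$, for a.e.\ $\xi$ we have $(\xi,\zeta) \in Y$ for $(m_i^\xi)^{\otimes (k-1)}$-a.e.\ $\zeta$. So the integral tends to $0$ as $j \to \infty$. The first term tends to $0$ as $i \to \infty$, and Proposition~\ref{CFW} applies.
\end{proof}

Call a continuous action $G \car Y$ \textbf{discrete} if every $y \in Y$ has a neighborhood $V$ such that $\{g \in G : gy \in V\}$ is finite.

\begin{cor}\label{discrete}
Let $G \car Z$ be a continuous predictable action such that $G \car Z^{(3)}$ is discrete. Then $E_G^Z$ is measure-hyperfinite, all but countably many points have amenable stabilizer, and the action is amenable with respect to every non-atomic quasi-invariant probability measure.
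\end{cor}

\begin{proof}
As $V$ ranges over a countable base of $Z^{(3)}$, the Borel sets
\[
\{\tau \in V : G\tau \cap V = \{\tau\}\}
\]
cover $Z^{(3)}$, and each meets every orbit at most once. So $E_G^{Z^{(3)}}$ is smooth by \cite[Lemma 3.1]{KEOSS24}, and $E_G^Z$ is measure-hyperfinite by Theorem~\ref{triples}.

Triples have finite stabilizers, so an infinite subgroup of $G$ fixes at most two points. There are countably many finitely generated subgroups. Hence all but countably many points have locally finite, and thus amenable, stabilizer. The last claim follows from (F1).
\end{proof}

\begin{lem}\label{acylDiscrete}
If $G \car X$ is a non-uniformly acylindrical action on a hyperbolic space, then $G \car (\partial X)^{(3)}$ is discrete.
\end{lem}

\begin{proof}
Fix $\tau = (\xi_1, \xi_2, \xi_3) \in (\partial X)^{(3)}$. First, there are points $x$ arbitrarily far from $o$ with
\begin{equation}\label{eq:leg}
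(\xi_1|\xi_2)_x \approx 0 \qquad \text{and} \qquad (\xi_1|\xi_3)_x \approx 0.
\end{equation}
Indeed, let $t$ be large, choose $y \in X$ with $(y|\xi_1)_o \ge t$, and let $x$ be the point at distance $t$ from $o$ on a geodesic from $o$ to $y$. Then $(x|\xi_1)_o \approx t$, and $(x|\xi_j)_o \approx (\xi_1|\xi_j)_o$ for $j = 2, 3$. Now \eqref{eq:base} gives \eqref{eq:leg}.

Next, suppose that $x$ satisfies \eqref{eq:leg} and that $(\xi_i|\xi_j)_{x'} \approx (\xi_i|\xi_j)_x$ for all $i \ne j$. We claim that $d(x,x') \approx 0$. Replace each $\xi_i$ by a point $y_i \in X$ far along a representing sequence. By tree approximation for five points \cite[Chapter 2]{GH90}, we can assume that $y_1, y_2, y_3, x, x'$ lie in a tree. There $(y_i|y_j)_x$ is the distance from $x$ to $[y_i,y_j]$. So $x$ and $x'$ are both close to the segment $[y_1,y_2] \cap [y_1,y_3]$, and their distances to $[y_2,y_3]$ are close. A point of that segment is determined by its distance to $[y_2,y_3]$, isometrically, and the claim follows.

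Now let $x$ and $y$ be any two points satisfying \eqref{eq:leg}. By hyperbolicity, $\tau$ has a neighborhood $V$ such that every $(\xi_1', \xi_2', \xi_3') \in V$ satisfies $(\xi_i'|\xi_j')_x \approx (\xi_i|\xi_j)_x$ for $i \ne j$, and likewise for $y$. If $g\tau \in V$, then
\[
(\xi_i|\xi_j)_{g^{-1}x} = (g\xi_i|g\xi_j)_x \approx (\xi_i|\xi_j)_x.
\]
So $g$ moves $x$, and likewise $y$, by at most a constant depending only on $\delta$. If $x$ and $y$ are chosen far enough apart, there are only finitely many such $g$.
\end{proof}

This gives Theorem~\ref{mthm:A}, in a slightly more general form.

\begin{thm}\label{acyl}
Let $G \car X$ be a non-uniformly acylindrical action of a countable group on a hyperbolic space. Then $E_G^{\partial X}$ is measure-hyperfinite, and $G \car \partial X$ is amenable with respect to every non-atomic quasi-invariant probability measure. If the action is acylindrical, the measure may also have atoms.
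\end{thm}

\begin{proof}
The first part follows from Lemmas~\ref{predHyp} and~\ref{acylDiscrete} and Corollary~\ref{discrete}. For an acylindrical action, every boundary point has amenable stabilizer \cite[Lemma 5.4]{Oya24}, so (F1) gives the second part.
\end{proof}

\begin{eg}
A metrically proper action is non-uniformly acylindrical. So Theorem~\ref{acyl} applies to every metrically proper action on a separable $\mathrm{CAT}(-1)$ space, such as the infinite-dimensional real hyperbolic space, even when the critical exponent is infinite.
\end{eg}

We turn to convergence actions.

\begin{proof}[Proof of Theorem~\ref{mthm:B}]
The perfect kernel of $Z$ is closed and invariant, and its complement is countable. If the kernel is non-empty, then Lemma~\ref{predConv} and Corollary~\ref{discrete} apply to it. In either case $E_G^Z$ is measure-hyperfinite, only countably many points have non-amenable stabilizer, and the action is amenable with respect to every non-atomic quasi-invariant probability measure. If all stabilizers are amenable, the action is topologically amenable by (F1) and (F2). The converse follows from the same two facts, applied to measures supported on a single orbit.
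\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Subgroups of exact groups are exact. Conversely, suppose that all stabilizers are exact, and let $Z_0$ be the countable set of points with non-amenable stabilizer. For $\xi \in Z_0$, let $H = \Stab(\xi)$ act topologically amenably on a non-empty compact metrizable space $Y$. Let $G$ act by right translation on the compact metrizable space
\[
\Omega_\xi = \{ f \in Y^G : f(hg) = hf(g) \text{ for all } h \in H, \ g \in G \}.
\]
Evaluation at $1$ is $H$-equivariant, so $H$ acts topologically amenably on $\Omega_\xi$, and hence on $\Omega = \prod_{\zeta \in Z_0} \Omega_\zeta$.

The space $Z \times \Omega$ is the disjoint union of $(Z \setminus Z_0) \times \Omega$ and countably many sets $G\xi \times \Omega$ with $\xi \in Z_0$. On each piece, the action is amenable with respect to every quasi-invariant probability measure. For the first piece, this holds because it holds for the factor $Z \setminus Z_0$, by Theorem~\ref{mthm:B} and (F1). On $G\xi \times \Omega$, the action is induced from the amenable action $\Stab(\xi) \car \Omega$. By (F2), $G \car Z \times \Omega$ is topologically amenable, so $G$ is exact.

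Now suppose that all stabilizers are amenable. By \cite[Section 15.2]{BO08}, $G$ is bi-exact if its left action on the spectrum of $A$ is topologically amenable, where $A$ is the algebra of elements of $\ell^\infty(G)/c_0(G)$ fixed by all right translations. If $Z$ is countable, then its last non-empty Cantor--Bendixson derivative is a finite invariant set. In that case $G$ is amenable, and so bi-exact. Otherwise, fix a non-atomic probability measure $\lambda$ on $Z$. Every sequence of distinct elements of $G$ has a subsequence $(g_n)$ along which the measures $(g_n h)_* \lambda$, for $h \in G$, all converge weakly to the same point mass. Hence
\[
f \longmapsto \Big( g \mapsto \int f(g\xi) \, d\lambda(\xi) \Big)
\]
defines a unital equivariant $*$-homomorphism $C(Z) \to A$. So the spectrum of $A$ maps equivariantly to $Z$, and the action on it is topologically amenable by Theorem~\ref{mthm:B}.
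\end{proof}

\begin{eg}
Theorem~\ref{mthm:B} and Corollary~\ref{exact} apply to the action of an infinite finitely generated group on its space of ends, whether or not the group is accessible, and to its action on a non-trivial Floyd boundary \cite{Kar03}. They also apply to the fundamental group of a complete Riemannian manifold of sectional curvature at most $-1$, acting on the sphere at infinity. No lower curvature bound is needed.
\end{eg}

\section{Actions with spectral gap}

A probability measure preserving (pmp) action has \textbf{spectral gap} if its Koopman representation has no almost invariant unit vectors orthogonal to the constants. When $Z$ is the boundary of a rooted tree, the following theorem is due to Epstein and Tsankov \cite{ET10}. We prove it by pulling weak compactness back along a countable-to-one map. Compare Ioana's result that weak compactness of pmp actions is invariant under orbit equivalence \cite{Ioa11}.

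\begin{thm}\label{gap}
Let $G \car Z$ be a predictable action. Let $\Gamma \car (Y,\nu)$ be a pmp Borel action of a countable group on a non-atomic standard probability space, such that the diagonal action on $Y \times Y$ has spectral gap. Then there is no countable-to-one Borel map $f : Y \to Z$ with $f(\Gamma y) \subseteq G f(y)$ for all $y \in Y$.
\end{thm}

\begin{proof}
Suppose that $f$ is such a map. Choose a quasi-invariant probability measure $\mu$ on $Z$ with $f_* \nu \ll \mu$. By the Lusin--Novikov theorem, $Y$ is a countable disjoint union of Borel sets $Y_k$ on which $f$ is injective. After removing a $\nu$-null set from each $Y_k$, we can assume that $f_*(\nu|_{Y_k})$ is equivalent to $\mu|_{f(Y_k)}$.

Fix $\ve \in (0,1)$ and a finite set $\Sigma \subseteq \Gamma$ containing $1$. There are disjoint Borel sets $A_1, \dots, A_r \subseteq Y$, each of measure less than $\ve$, whose union $A$ has measure greater than $1 - \ve$, and such that for all $l \le r$ and $\gamma \in \Sigma$:
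\begin{itemize}
\item $\gamma A_l$ is contained in a single $Y_k$;
\item there is $g \in G$ with $f(\gamma y) = g f(y)$ for all $y \in A_l$.
\end{itemize}
Let $\cP$ be the partition of $Z$ generated by the Borel sets $f(A_l)$, and let $(m_i)$ be given by Theorem~\ref{wc}. For a.e.\ $y \in A_l$, the measure $m_i^{f(y)}$ is concentrated on $f(A_l)$. Let $n_i^y$ be the probability measure on $A_l$ which $f$ sends to it. Then $n_i^y \ll \nu$. For $y \notin A$, put $n_i^y = 0$.

Let $\gamma \in \Sigma$, and suppose that $y \in A_l$ and $\gamma y \in A_{l'}$. Then $\gamma A_l$ and $A_{l'}$ meet, so they lie in the same $Y_k$. There $f$ is injective, and it sends $\gamma_* n_i^y$ and $n_i^{\gamma y}$ to $g_* m_i^{f(y)}$ and $m_i^{g f(y)}$ respectively. So $\|\gamma_* n_i^y - n_i^{\gamma y}\| \to 0$ for a.e.\ $y \in A \cap \gamma^{-1} A$.

Let $v_i$ be the square root of the density of $\int \delta_y \otimes n_i^y \, d\nu(y)$ with respect to $\nu \otimes \nu$. For all $\gamma \in \Sigma$,
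\[
\limsup_i \|\gamma v_i - v_i\|_2^2 \le \limsup_i \int \|\gamma_* n_i^y - n_i^{\gamma y}\| \, d\nu(y) \le \nu(A \mathbin{\triangle} \gamma^{-1}A) < 2\ve.
\]
Also $\|v_i\|_2^2 = \nu(A) > 1 - \ve$. Finally, $v_i$ is supported on $\bigcup_l A_l \times A_l$, which has measure less than $\ve$, so $\langle v_i, 1 \rangle \le \sqrt\ve$. As $\ve$ and $\Sigma$ were arbitrary, this contradicts spectral gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:C}]
Give $2^\Gamma$ the uniform product measure, for which the free part is conull. The diagonal action on $2^\Gamma \times 2^\Gamma$ is again a Bernoulli shift. On the orthogonal complement of the constants, its Koopman representation is contained in a multiple of the regular representation. Since $\Gamma$ is non-amenable, this action has spectral gap. A Borel reduction between countable Borel equivalence relations is countable-to-one, so Lemma~\ref{predHyp} and Theorem~\ref{gap} finish the proof.
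\end{proof}

\begin{eg}
Theorem~\ref{gap} also applies to every weakly mixing pmp action of a group with property (T) on a non-atomic standard probability space. The target can be any isometric action of a countable group on a Polish space with a compatible metric, such as the translation action of a countable subgroup on a Polish group.
\end{eg}

The maps produced by Theorem~\ref{wc} depend on the measure. Thus the Borel form of the question from \cite{KOO26} remains open, as does its analogue for convergence actions.

\begin{qn}
Are the equivalence relations in Theorems~\ref{mthm:A} and~\ref{mthm:B} always Borel hyperfinite?
\end{qn}

\end{document}
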